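\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{Global solutions of the integro-differential Painlev\'e-II hierarchy and higher order finite temperature Airy determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
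Bothner, Cafasso and Tarricone expressed the higher order finite temperature Airy kernel determinant through an integro-differential Painlev\'e-II hierarchy, for differentiable weights whose derivative decays exponentially. We prove their formula for every weight of bounded variation with a finite moment of order $1+\frac1{2n}$ at $-\infty$. For monotone weights this is exactly the trace class condition. We then prove the converse: every real solution of the hierarchy on the whole line comes from such a determinant. No boundary or growth condition is assumed. This gives uniqueness for the boundary value problem among real solutions, and it classifies the real pole-free solutions of the ordinary homogeneous Painlev\'e-II hierarchy. Among complex solutions, uniqueness fails for every $n\geq3$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

This paper determines which Fredholm determinants built from the higher order Airy function
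\begin{equation*}
A(x):=\textnormal{Ai}_n(x)=\frac1{2\pi}\int_\R\exp\Big(\im\Big[\frac{\xi^{2n+1}}{2n+1}+x\xi\Big]\Big)\d\xi,\qquad n\geq1,
\end{equation*}
correspond to which solutions of the integro-differential Painlev\'e-II hierarchy. These determinants were proposed in \cite{DMS} as the law of the largest momentum of free fermions in the trap $q^{2n}$ at positive temperature. For $n=1$ they describe the KPZ crossover distribution, and their link to an integro-differential Painlev\'e-II equation was found in \cite{ACQ}. The link for all $n$ is the main theorem of Bothner, Cafasso and Tarricone \cite[Theorem 1.2]{BCT}.

\subsection{The kernel and the hierarchy}
Let $\sigma$ be a sigma-finite positive Borel measure on $\R$ and $\cH:=L^2(\sigma)$. We write $\langle f,h\rangle:=\int fh\,\d\sigma$ for the bilinear form, $f^\top:=\langle f,\cdot\rangle$, and $X$ for multiplication by $x$. An \emph{amplitude} $c\in\cH$ defines a weight and an operator $K_t$ on $L^2(\R_+)$,
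\begin{equation}\label{kernel}
w(x):=\int_{(-\infty,x]}c^2\,\d\sigma,\qquad K_t(y,y'):=\int_\R A(t+x+y)A(t+x+y')\,w(x)\,\d x.
\end{equation}
Every complex function of bounded variation that vanishes at $-\infty$ is, almost everywhere, such a $w$. We put $D(t):=\det(I-K_t)$ when $K_t$ is trace class. The setting of \cite{BCT} is $c\equiv\lambda^{1/2}$ with $|\lambda|\leq1$, and $\sigma$ a probability measure with a positive density that decays exponentially at $\pm\infty$.

\begin{definition}\label{def}
Following \cite{BCT}, with primes for $t$-derivatives, let
\begin{equation*}
\mathcal L_+^uf:=\im f'-\im\big(D_t^{-1}(uf^\top+fu^\top)\big)u-2\im\big(D_t^{-1}\langle u,f\rangle\big)u,\qquad
\mathcal L_-^uf:=\im f'+\im\big(D_t^{-1}(uf^\top-fu^\top)\big)u.
\end{equation*}
The $n$-th member of the hierarchy is
\begin{equation}\label{PII}
-(t+X)u=(\mathcal L_+^u\mathcal L_-^u)^nu.
\end{equation}
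Here $D_t^{-1}$ acts only on total derivatives and returns the differential polynomial without constant term, see Lemma \ref{lem:lax}. A \emph{solution} on an interval is a $C^{2n}$ map $t\mapsto u(t)=u(t|\cdot)\in\cH$ with values in the domain of $X$ that satisfies \eqref{PII}.
\end{definition}

For $n=1$ the equation is $u''=(t+X+2\langle u,u\rangle)u$. For $n\geq2$ the function $A$ has infinitely many positive zeros, so we measure the error in the boundary condition against its envelope
\begin{equation*}
\mathcal E(x):=x^{-\alpha}\exp\Big(-\frac{2n}{2n+1}\sin\Big(\frac\pi{2n}\Big)x^{1+\frac1{2n}}\Big),\qquad\alpha:=\frac{2n-1}{4n}.
\end{equation*}
The condition ``$u\sim cA$'' will mean that, for $\sigma$-almost every $x$,
\begin{equation}\label{BC}
u(t|x)=c(x)A(t+x)+o\big(\mathcal E(t+x)\big),\qquad t\to+\infty.
\end{equation}
Since $A\neq o(\mathcal E)$, a solution satisfies \eqref{BC} for at most one $c\in\cH$.

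\subsection{The determinant formula}
The only hypothesis we need on the weight is
\begin{equation}\label{M}
\int_{(-\infty,0)}|x|^{1+\frac1{2n}}\,|c(x)|^2\,\d\sigma(x)<\infty.
\end{equation}
For real $c$ it holds if and only if $K_t$ is trace class (Lemma \ref{lem:basic}). Define
\begin{equation}\label{uc}
\kappa_t:=(I-K_t)^{-1}K_t(\cdot,0),\qquad V_t(x):=A(x)+\int_0^\infty\kappa_t(y)A(x+y)\,\d y,\qquad u_c(t|x):=c(x)V_t(t+x).
\end{equation}

\begin{theo}\label{thm1}
Let $c\in\cH$ satisfy \eqref{M}. Then $K_t$ is trace class and $t_*:=\sup\{t:D(t)=0\}<+\infty$. On $(t_*,\infty)$ the function $u_c$ solves \eqref{PII}, satisfies \eqref{BC}, and
\begin{equation}\label{TW}
D(t)=\exp\left[-\int_t^\infty(s-t)\Big(\int_\R u_c^2(s|x)\,\d\sigma(x)\Big)\d s\right].
\end{equation}
If $\Re\big(\e^{\im\vartheta}(1-w)\big)\geq0$ on $\R$ for some $|\vartheta|<\frac\pi2$, then $t_*=-\infty$.
\end{theo}

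It was conjectured in \cite[Remark 1.5]{BCT} that power decay of the density suffices for \eqref{TW}. Theorem \ref{thm1} confirms this and identifies the threshold: a density of size $|x|^{-\beta}$ at $-\infty$ is admissible exactly when $\beta>2+\frac1{2n}$.

\subsection{All real global solutions}
Our main result is the converse of Theorem \ref{thm1}.

\begin{theo}\label{thm2}
The map $c\mapsto u_c$ is a bijection from the set of real $c\in\cH$ with $\|c\|\leq1$ that satisfy \eqref{M} onto the set of all real solutions of \eqref{PII} on $\R$.
\end{theo}

Thus a real solution that exists on the whole line automatically has the Airy asymptotics \eqref{BC}, and it comes from a trace class kernel with a monotone weight $0\leq w\leq1$. For the boundary value problem of \cite{BCT} we obtain the following.

\begin{cor}\label{cor1}
Let $\sigma$ be any probability measure on $\R$ and $c\equiv\lambda^{1/2}$.
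\begin{enumerate}
\item If \eqref{M} holds and $\lambda\in\C\setminus(1,\infty)$, then $u_c$ solves \eqref{PII}, \eqref{BC} on $\R$, and \eqref{TW} holds for all $t$.
\item For $\lambda>0$, the problem \eqref{PII}, \eqref{BC} has a real solution on $\R$ if and only if $\lambda\leq1$ and \eqref{M} holds. This solution is unique.
\item If \eqref{M} holds and $\lambda>1$, then $D$ has a real zero. So the range of $\lambda$ in (1) cannot be enlarged.
\end{enumerate}
\end{cor}

For $\sigma=\delta_0$, \eqref{PII} is the ordinary homogeneous Painlev\'e-II hierarchy, and Theorem \ref{thm2} reads as follows.

\begin{cor}\label{cor2}
The real solutions of the $n$-th member of the homogeneous Painlev\'e-II hierarchy without singularities on $\R$ are exactly the higher order Ablowitz-Segur and Hastings-McLeod solutions $u_c$, $-1\leq c\leq1$.
\end{cor}

Uniqueness for \eqref{PII}, \eqref{BC} is asserted in \cite[Theorem 1.2]{BCT} for all complex $|\lambda|\leq1$. The argument offered in \cite[Remark 6.3]{BCT} is the unique solvability of a Riemann-Hilbert problem, but it is not shown there that every solution arises from that problem. In fact the restriction to real solutions in Corollary \ref{cor1} cannot be dropped.

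\begin{theo}\label{thm3}
Let $n\geq3$, let $\sigma$ be a probability measure with finite moments of all orders, and let $c\equiv\lambda^{1/2}$ with $\lambda\in\C\setminus(1,\infty)$. Then \eqref{PII}, \eqref{BC} has uncountably many smooth complex solutions on $\R$. If $\lambda\leq0$, it has uncountably many purely imaginary ones.
\end{theo}

\begin{rem}
The function $\lambda^{-1/2}u_c$ is holomorphic in $\lambda\in\C\setminus[1,\infty)$ by \eqref{uc}. For complex $\lambda$, the determinantal solution is therefore singled out as the continuation of the real ones. We do not decide whether complex solutions are unique for $n\leq2$. All our uniqueness statements refer to solutions in the sense of Definition \ref{def}.
\end{rem}

\subsection{Other work on \eqref{kernel} and \eqref{PII}}
For general $n$, formula \eqref{TW} was proved by Cafasso, Claeys and Girotti \cite{CCG} for $\sigma=\delta_0$ and $0<\lambda\leq1$. They also allow lower order terms in the phase of $A$, which we do not treat. Cafasso and Tarricone \cite{CT} proved it for step function weights with finitely many jumps. For $n=1$, Cafasso, Claeys and Ruzza \cite{CCR} treated piecewise smooth monotone weights with $x^2w\in L^2(\R_-)$. Claeys, Glesner, Ruzza and Tarricone \cite{CGRT} treated piecewise smooth weights $0\leq w\leq1$ that are $O(|x|^{-3/2-\epsilon})$ at $-\infty$. The uniqueness statement in \cite{CGRT} concerns the linear Stark equation with the potential given. General Hankel composition operators are studied in \cite{Kr,Bo}. Operator-valued Riemann-Hilbert problems were recently applied to other kernels in \cite{BCJT}, again for exponentially decaying densities.

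Corollary \ref{cor2} is classical for $n=1$, see \cite{HM,FIKN,BBDI}. We have not found it in the literature for any $n\geq2$, nor Theorem \ref{thm2} for a measure other than a point mass.

\subsection{Methodology and outline of paper}
No Riemann-Hilbert problem is used. Section \ref{s2} contains the estimates for $K_t$, and Section \ref{s3} recalls the Lax pair of \cite{FN,BCT,CT} in a convenient form. In Section \ref{s4} we derive \eqref{PII} for rapidly decaying data by the resolvent calculus of \cite{TW,ACQ,Kr,Bo}, and then pass to the limit.

For Theorem \ref{thm2}, the key point is that a real global solution is the potential of a self-adjoint Dirac system, which has a bounded Weyl function however fast the solution grows. In Section \ref{s5} we show that this function also satisfies the spectral half of the Lax pair, by a Phragm\'en-Lindel\"of argument modelled on the local Borg-Marchenko theorem \cite{Si,Be}. The spectral equation then forces it to decay. In Section \ref{s6} we turn it into a reflection coefficient, as in half-line scattering theory \cite{SW,De}, and compute that coefficient. Section \ref{s7} proves Theorem \ref{thm3}. Notation and standard tools are collected in Appendix \ref{app}.

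\section{Basic properties of the kernel \eqref{kernel}}\label{s2}

Put $\eps:=(-1)^{n+1}$ and $\rho(x):=1+|x|$. Let $g(x):=\rho(x)^{-\alpha}$ for $x\leq0$ and $g(x):=\e^{-x}$ for $x\geq0$. The function $A$ is entire and solves $A^{(2n)}=\eps xA$. The saddle point method gives, as $x\to+\infty$,
\begin{equation}\label{Aas}
A(-x)=\frac{x^{-\alpha}}{\sqrt{n\pi}}\Big[\cos\Big(\frac{2n}{2n+1}x^{1+\frac1{2n}}-\frac\pi4\Big)+o(1)\Big],\qquad 0<\limsup\frac{|A(x)|}{\mathcal E(x)}<\infty,
\end{equation}
see \cite[Lemma 2.1]{BCT}.\footnote{The factor $\sin(\pi/2n)$ in $\mathcal E$ comes out of the proof given there, although it is missing from the displayed formula.} The differential equation and interpolation then give
\begin{equation}\label{Abd}
|A^{(j)}(x)|\leq C_j\,\rho(x)^{\frac j{2n}}g(x),\qquad x\in\R,\ j\geq0.
\end{equation}

For $\phi:\R\to\cH$ let $\phi_t:=\phi(t+\cdot)$ on $\R_+$, and define $\Gamma_t:L^2(\R_+)\to L^2(\R_+;\cH)$ by
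\begin{equation*}
(\Gamma_tf)(s):=\int_0^\infty\phi(t+s+y)f(y)\,\d y.
\end{equation*}
In this section $\phi(t|x):=c(x)A(t+x)$. Then $K_t=\Gamma_t^\top\Gamma_t$ and $K_t(\cdot,0)=\Gamma_t^\top\phi_t$, and \eqref{uc} says
\begin{equation}\label{uphi}
u_c(t)=\phi(t)+\int_0^\infty\kappa_t(y)\phi(t+y)\,\d y.
\end{equation}
A superscript $M$ marks the objects built from $c^M:=c\,\chi_{[-M,M]}$. We also use the weaker moment condition
\begin{equation}\label{M0}
\int_{(-\infty,0)}|x|^{\frac1{2n}}\,|c|^2\,\d\sigma<\infty.
\end{equation}

\begin{lem}\label{lem:basic}
Let $c\in\cH$.
\begin{enumerate}
\item $\Gamma_t^M\to\Gamma_t$ in norm, uniformly in $t$. The operator $\Gamma_t$ is compact, norm continuous in $t$, and tends to $0$ as $t\to+\infty$.
\item $\phi_t\in L^2(\R_+;\cH)$ if and only if \eqref{M0} holds. $\Gamma_t$ is Hilbert-Schmidt if and only if \eqref{M} holds.
\item If $\Re(\e^{\im\vartheta}(1-w))\geq0$ for some $|\vartheta|<\frac\pi2$, then $I-K_t$ is invertible for all $t$.
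\end{enumerate}
\end{lem}
\begin{proof}
The Fourier transform of $A$ is unimodular. Hence $(\mathcal A_tf)(x):=\int_0^\infty A(t+x+y)f(y)\d y$ defines an isometry $L^2(\R_+)\to L^2(\R)$, and $\|\Gamma_t\|\leq\|c\|$. Applied to $c-c^M$ this gives the convergence in (1). The other claims in (1) hold for $\Gamma_t^M$ in Hilbert-Schmidt norm and pass to the limit.

By \eqref{Aas}, $\int_x^\infty A^2\asymp|x|^{1/2n}$ and $\int_x^\infty(y-x)A^2(y)\d y\asymp|x|^{1+1/2n}$ as $x\to-\infty$. This proves (2).

For (3) we argue as in \cite[Lemma 2.4]{BCT}. We have $K_t=\mathcal A_t^*w\mathcal A_t$, so $K_tf=f$ implies $\int(1-w)|\mathcal A_tf|^2=0$. As $w(-\infty)=0$, the entire function $\mathcal A_tf$ vanishes near $-\infty$. So $f=0$, and the Fredholm alternative applies.
\end{proof}

The next lemma replaces the exponential decay assumed in \cite{BCT}. Write $\|f\|_g:=\sup|f|/g$.

\begin{lem}\label{lem:V}
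Assume \eqref{M0}, and that $I-K_t$ is invertible for all $t\geq t_0$. For large $M$ the same is true of $I-K_t^M$, and $\|V_t^M\|_g\leq C$ uniformly in $M$ and $t\geq t_0$. As $M\to\infty$, $V_t^M(x)\to V_t(x)$ uniformly in $t\geq t_0$ and locally uniformly in $x$. As $t\to+\infty$, $\|\kappa_t\|_2\to0$ and $\|V_t-A\|_g\to0$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:basic}, $(I-K_t^M)^{-1}\to(I-K_t)^{-1}$ and $\phi_t^M\to\phi_t$ in norm, uniformly in $t\geq t_0$. So $\kappa_t^M\to\kappa_t$ in $L^2$ uniformly, and $\|\kappa_t\|_2\to0$. By Cauchy-Schwarz this gives the convergence of $V_t^M$, and also
\begin{equation}\label{right}
\|V_t^M\chi_{[-R,\infty)}\|_g\leq C_R\qquad\text{for every }R.
\end{equation}

Let $k(x,x'):=\int_0^\infty A(x+y)A(x'+y)\d y$. The equation for $\kappa^M_t$ reads $\kappa_t^M(y)=\int A(x+y)w^M(x-t)V_t^M(x)\d x$. Therefore
\begin{equation}\label{Veq}
V_t^M(x)=A(x)+\int_\R k(x,x')\,w^M(x'-t)\,V_t^M(x')\,\d x'.
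\end{equation}
Integration by parts gives $(x-x')k(x,x')=-\eps\sum_{j=0}^{2n-1}(-1)^jA^{(2n-1-j)}(x)A^{(j)}(x')$. With \eqref{Abd} and Cauchy-Schwarz,
\begin{equation*}
|k(x,x')|\leq Cg(x)g(x')\min\Big\{\frac{(\rho(x)+\rho(x'))^{2\alpha}}{|x-x'|},\ \sqrt{\rho(x)\rho(x')}\Big\}.
\end{equation*}
Where $|x-x'|\geq\frac12\rho(x')$ the minimum is bounded, because $2\alpha<1$. On the remaining set $\rho(x')\asymp\rho(x)$, and the $x'$-integral of the minimum is at most $C\rho(x)^{2\alpha}\log(2\rho(x))$. So for any function $\omega\geq0$,
\begin{equation}\label{N}
\Big\|\int|k(\cdot,x')|\,\omega(x')g(x')\,\d x'\Big\|_g\leq C_0\,\mathcal N(\omega),\qquad\mathcal N(\omega):=\int g^2\omega+\sup\big(\rho^{2\alpha}\log(2\rho)\,g^2\omega\big).
\end{equation}

Take $\omega_t(x):=\int_{(-\infty,x-t]}|c|^2\d\sigma$. It dominates $|w^M(x-t)|$ and decreases to $0$ as $t\to+\infty$. By \eqref{M0}, $g^2\omega_t$ is integrable and $\omega_t(x)=O(|x|^{-1/2n})$ at $-\infty$. Hence $\mathcal N(\omega_t)\to0$ as $t\to+\infty$, and there is $R$ with $C_0\mathcal N(\omega_{t_0}\chi_{(-\infty,-R)})\leq\frac12$.

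Since $w^M$ vanishes near $-\infty$, \eqref{right}, \eqref{Veq} and \eqref{N} show that $\|V_t^M\|_g$ is finite. Splitting the integral in \eqref{Veq} at $-R$ gives $\|V_t^M\|_g\leq C+\frac12\|V_t^M\|_g$, which is the uniform bound. Then \eqref{Veq} gives $\|V_t^M-A\|_g\leq C\mathcal N(\omega_t)$, and we let $M\to\infty$.
\end{proof}

\section{The Lax pair}\label{s3}

We work with block operators on $\C\oplus\cH$ and write $f^\flat(z):=f(-z)$. Let
\begin{equation*}
P:=\begin{bmatrix}1&0\\0&0\end{bmatrix},\qquad J:=\begin{bmatrix}1&0\\0&-I\end{bmatrix},\qquad Q:=-\begin{bmatrix}0&u^\top\\u&0\end{bmatrix},\qquad\bB:=-zP+Q.
\end{equation*}
If $\psi'=\bB\psi$, then the ratio $m=\psi_2/\psi_1$ of the components of $\psi$ solves
\begin{equation}\label{ric}
m'=zm-u+\langle u,m\rangle m.
\end{equation}
This equation has a unique formal solution $\fm=\sum_{k\geq1}m_kz^{-k}$, given by $m_1=u$ and $m_{k+1}=m_k'-\sum_{i+j=k}\langle u,m_i\rangle m_j$. Define
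\begin{equation}\label{Pi}
\Pi:=\frac1{1-\langle\fm,\fm^\flat\rangle}\begin{bmatrix}1\\\fm\end{bmatrix}\begin{bmatrix}1&-\fm^{\flat\top}\end{bmatrix}=\sum_{k\geq0}\Pi_kz^{-k},\qquad
\bA:=\eps\sum_{k=0}^{2n}\Pi_kz^{2n-k}+\begin{bmatrix}-t&0\\0&X\end{bmatrix}.
\end{equation}
Let $b_k$ be the lower left block of $\Pi_k$. If $u^{(j)}$ is given weight $j+1$, then $m_k$ and $\Pi_k$ are homogeneous differential polynomials of weight $k$. In particular,
\begin{equation}\label{top}
b_{2n+1}=u^{(2n)}+\text{nonlinear monomials, each with at most $2n-2$ derivatives in total}.
\end{equation}

\begin{lem}\label{lem:lax}
We have $b_{2n+1}=(-1)^n(\mathcal L_+^u\mathcal L_-^u)^nu$. Thus \eqref{PII} says that $E:=\eps b_{2n+1}-(t+X)u$ vanishes. If $u$ is $C^{2n}$ and $Xu$ is continuous in $\cH$, then
\begin{equation}\label{zc}
\bA'-\partial_z\bB-[\bB,\bA]=\mathbf E:=\begin{bmatrix}0&-E^\top\\E&0\end{bmatrix},\qquad\bA^{\flat\top}=J\bA J.
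\end{equation}
\end{lem}
\begin{proof}
Since $J\bB^{\flat\top}J=-\bB$, the column and the row in \eqref{Pi} solve $\psi'=\bB\psi$ and $\chi'=-\chi\bB$ up to multiples of themselves. These multiples cancel against the denominator. So $\Pi'=[\bB,\Pi]$, that is, $\Pi_k'=[Q,\Pi_k]-[P,\Pi_{k+1}]$. Also $\Pi_0=P$ and $\Pi^{\flat\top}=J\Pi J$, so the upper right block of $\Pi_k$ is $(-1)^{k+1}b_k^\top$. With $\pi_k,\Delta_k$ the diagonal blocks of $\Pi_k$, we get $b_1=u$ and
\begin{equation*}
b_{k+1}=b_k'+(\pi_k-\Delta_k)u,\qquad\pi_k'=-\big(1+(-1)^k\big)\langle u,b_k\rangle,\qquad\Delta_k'=b_ku^\top+(-1)^kub_k^\top.
\end{equation*}
Hence $b_{k+1}=-\im\mathcal L_-^ub_k$ for odd $k$ and $b_{k+1}=-\im\mathcal L_+^ub_k$ for even $k$. This proves the first claim.

On the left of the first identity in \eqref{zc}, the sum in $\bA$ telescopes to $-\eps[P,\Pi_{2n+1}]$, and the diagonal matrix contributes $-[Q,\mathrm{diag}(-t,X)]$. The total is $\mathbf E$. The second identity follows from $\Pi^{\flat\top}=J\Pi J$.
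\end{proof}

\section{The determinant formula - proof of Theorem \ref{thm1}}\label{s4}

We first treat rapidly decaying data, in the generality needed for Section \ref{s7}.

\begin{prop}\label{prop:smooth}
Let $\phi\in C^\infty(\R;\cH)$ solve $\eps\phi^{(2n)}=(t+X)\phi$, and let all its derivatives decay faster than any power of $t$ at $+\infty$. Put $K_t:=\Gamma_t^\top\Gamma_t$ and suppose that $I-K_t$ is invertible for $t\geq t_0$. Then the function $u$ defined by the right side of \eqref{uphi} is a smooth solution of \eqref{PII} for $t\geq t_0$, and \eqref{TW} holds with $u$ in place of $u_c$. Moreover, $u$ determines $\phi$ near $+\infty$.
\end{prop}
\begin{proof}
Let $\ell:=(I-K_t)^{-1}\phi_t$ and $\kappa:=\kappa_t$. Both are smooth in $(t,y)$ and decay rapidly as $t+y\to\infty$. As the kernel is symmetric, $u=\ell(0)$. We have
\begin{equation*}
\partial_tK_t(y,y')=(\partial_y+\partial_{y'})K_t(y,y')=-\langle\phi(t+y),\phi(t+y')\rangle.
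\end{equation*}
Differentiating $\ell=\phi_t+K_t\ell$ and $\kappa=K_t(\cdot,0)+K_t\kappa$, and integrating by parts in the first case, gives
\begin{equation}\label{pde}
(\partial_t-\partial_y)\ell=-\kappa u,\qquad\partial_t\kappa=-\langle u,\ell\rangle.
\end{equation}
Next, $D'/D=\int_0^\infty\langle\phi_t,\ell\rangle\d y$. By \eqref{pde} and \eqref{uphi},
\begin{equation*}
(D'/D)'=-\langle\phi(t),u\rangle-\int_0^\infty\kappa\,\langle\phi_t,u\rangle\,\d y=-\langle u,u\rangle.
\end{equation*}
Two integrations give \eqref{TW}.

Let $L:=t+y-\eps\partial_y^{2n}$. Then $L\phi(t+y+s)=-(s+X)\phi(t+y+s)$, and so $L_yK_t=L_{y'}K_t$. Apply $L+X$ to $\ell=\phi_t+K_t\ell$ and integrate by parts:
\begin{equation*}
(I-K_t)(L+X)\ell=-\eps\sum_{i=0}^{2n-1}(-1)^i\,\partial_{y'}^iK_t(\cdot,0)\,\ell^{(2n-1-i)}(0).
\end{equation*}
Here $\ell^{(j)}$ and, below, $\kappa^{(j)}$ are $y$-derivatives. The kernel of $(I-K_t)^{-1}K_t$ is symmetric and equals $\kappa(y')$ at $y=0$. Inverting $I-K_t$ and setting $y=0$ therefore gives
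\begin{equation}\label{close}
(t+X)u=\eps\Big[\ell^{(2n)}(0)-\sum_{i=0}^{2n-1}(-1)^i\kappa^{(i)}(0)\ell^{(2n-1-i)}(0)\Big].
\end{equation}
The bracket is the coefficient of $z^{-2n-1}$ in $\mathfrak b\,\mathfrak a^\flat$, where
\begin{equation*}
\mathfrak a:=1+\sum_{j\geq0}\kappa^{(j)}(0)z^{-j-1},\qquad\mathfrak b:=\sum_{j\geq0}\ell^{(j)}(0)z^{-j-1}.
\end{equation*}
By \eqref{pde} these formal series satisfy
\begin{equation}\label{jost}
\mathfrak a'=-\langle u,\mathfrak b\rangle,\qquad\mathfrak b'=z\mathfrak b-u\,\mathfrak a.
\end{equation}
Hence $\mathfrak b/\mathfrak a=\fm$. Moreover $\mathfrak a\mathfrak a^\flat-\langle\mathfrak b,\mathfrak b^\flat\rangle$ is independent of $t$, so it equals its limit $1$ at $+\infty$. Thus $\mathfrak b\mathfrak a^\flat=\fm/(1-\langle\fm,\fm^\flat\rangle)=\sum b_kz^{-k}$, and \eqref{close} says $E=0$.

Finally, for imaginary $z$ the Laplace transforms $(1+\hat\kappa,\hat\ell\,)$ solve \eqref{jost} and tend to $(1,0)$ as $t\to+\infty$. Since $\|u\|$ is integrable at $+\infty$, there is only one such solution. So $u$ determines $\kappa$. On a half-line where $\|\kappa_t\|_1\leq\frac12$, equation \eqref{uphi} has only one bounded solution $\phi$.
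\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The claims about trace class and $t_*$ follow from Lemma \ref{lem:basic}. Fix $t_0>t_*$. For large $M$, Proposition \ref{prop:smooth} applies to $\phi^M$ on $[t_0,\infty)$. By Lemma \ref{lem:V}, $u^M\to u_c$ pointwise and $|u^M(t|x)|\leq C|c(x)|g(t+x)$. Condition \eqref{M} gives
\begin{equation*}
\int|c(x)|^2\Big[\rho(x)^2\sup_{t\in \mathcal I}g(t+x)^2+\int_{t_0}^\infty(s-t_0)g(s+x)^2\d s\Big]\d\sigma(x)<\infty
\end{equation*}
for every compact interval $\mathcal I\subset[t_0,\infty)$. By dominated convergence the right side of \eqref{TW} converges, and $\rho(X)u^M\to\rho(X)u_c$ in $C(\mathcal I;\cH)$. Also $D^M\to D$, since $\Gamma_t^M\to\Gamma_t$ in Hilbert-Schmidt norm. This proves \eqref{TW}.

For the equation we use the interpolation inequality in the norm of $C(\mathcal I;\cH)$,
\begin{equation*}
\|f^{(j)}\|\leq C\|f\|^{1-\frac j{2n}}\big(\|f\|+\|f^{(2n)}\|\big)^{\frac j{2n}}.
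\end{equation*}
By \eqref{top} and the equation for $u^M$, the number $N_M:=\|(u^M)^{(2n)}\|$ obeys $N_M\leq C+C(1+N_M)^{1-1/n}$, so it is bounded. Interpolation now shows that the derivatives of $u^M$ of order less than $2n$ converge uniformly on $\mathcal I$. The equation shows the same for order $2n$. Thus $u_c$ is a solution.

Lastly, $|V_t(t+x)-A(t+x)|\leq\|\kappa_t\|_2\|A\|_{L^2(t+x,\infty)}=o(\mathcal E(t+x))$, which is \eqref{BC}.
\end{proof}

\section{The Weyl function - proof of Theorem \ref{thm2}, part 1}\label{s5}

If $c$ is real with $\|c\|\leq1$ and \eqref{M} holds, then $0\leq w\leq1$. By Theorem \ref{thm1}, $u_c$ is a real solution on $\R$, and \eqref{BC} shows that $c\mapsto u_c$ is injective. It remains to prove surjectivity. In this section and the next, $u$ is an arbitrary real solution of \eqref{PII} on $\R$. Note that $Xu$ is continuous, by the equation.

\begin{lem}\label{lem:weyl}
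There is a solution $m(t,z)$ of \eqref{ric} for $t\in\R$ that is holomorphic in $\Re z>0$, with $\|m\|\leq1$ and $\overline{m(t,z)}=m(t,\bar z)$. As $z\to\infty$ in any sector $|\arg z|\leq\frac\pi2-\delta$,
\begin{equation}\label{sector}
m(t,z)=\sum_{k=1}^{2n}m_k(t)z^{-k}+O(z^{-2n-1}).
\end{equation}
\end{lem}
\begin{proof}
As $u$ is real, solutions of \eqref{ric} satisfy
\begin{equation}\label{ball}
\tfrac12\big(\|m\|^2\big)'=\Re z\,\|m\|^2-\big(1-\|m\|^2\big)\Re\langle u,m\rangle.
\end{equation}
So the solution $m^T$ with $m^T(T)=0$ stays in the unit ball for $t\leq T$, and it is holomorphic in $z$. By Gronwall's inequality, the difference $d$ of two solutions in the unit ball obeys
\begin{equation*}
\|d(t)\|\leq\|d(T)\|\exp\Big(-(T-t)\Re z+2\int_t^T\|u\|\Big).
\end{equation*}
The Phragm\'en-Lindel\"of bound \eqref{PL} improves this to $\|m^T(t,z)-m^{T'}(t,z)\|\leq2\e^{-(T-t)\Re z}$ for $T'>T$. Hence $m:=\lim m^T$ exists and has the stated properties.

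The sum in \eqref{sector} is $C^1$ in $t$ and solves \eqref{ric} up to $O(z^{-2n})$. The same Gronwall estimate on $[t,t+1]$ bounds its distance from $m$ by $O(\e^{-\Re z}+|z|^{-2n}/\Re z)$.
\end{proof}

\begin{prop}\label{prop:zric}
For $\Re z>0$, $m$ lies in the domain of $X$ and
\begin{equation}\label{zric}
\partial_zm=\bA_{21}+\bA_{22}m-m\bA_{11}-m\bA_{12}m.
\end{equation}
\end{prop}
\begin{proof}
Let $\psi:=(1,m)^\top$ and $h:=[-m,I](\partial_z\psi-\bA\psi)\in\cH_{-1}$. This is the difference of the two sides of \eqref{zric}. By \eqref{ric},
\begin{equation}\label{rowcol}
\psi'=\big(\bB+z+\langle u,m\rangle\big)\psi,\qquad[-m,I]'=-[-m,I]\bB+mu^\top[-m,I].
\end{equation}
Combining this with \eqref{zc}, where $\mathbf E=0$, and with $[-m,I]\psi=0$, we find
\begin{equation*}
h'=\big(z+\langle u,m\rangle\big)h+m\langle u,h\rangle.
\end{equation*}
The last term makes sense because $u$ is continuous in $\cH_1$.

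For $\Re z\geq1$, Cauchy's estimate gives $\|h(t,z)\|_{-1}\leq C(t)|z|^{2n}$. Gronwall's inequality on $[t,t+L]$ then gives $\|h(t,z)\|_{-1}\leq C(t,L)|z|^{2n}\e^{-L\Re z}$ for every $L>0$. By \eqref{PL} applied to $z^{-2n}h$, the constant can be taken to be $C(t)\e^{L}$. Letting $L\to\infty$ shows that $h=0$ for $\Re z>1$, hence for $\Re z>0$. All terms of \eqref{zric} other than $Xm$ lie in $\cH$, so $Xm$ does too.
\end{proof}

\begin{prop}\label{prop:decay}
For $0<\eta\leq1$, and with $C$ locally uniform in $t$,
\begin{equation}\label{decay}
\|m(t,\eta+\im\xi)\|\leq C\rho(\xi)^{-1/2},\qquad\int_\R\|m(t,\eta+\im\xi)\|^2\,\d\xi\leq C.
\end{equation}
\end{prop}
\begin{proof}
The idea is to read \eqref{zric} in the frame of a potential that has been cut off. Fix $t$ and a smooth real $\theta$ that equals $1$ near $t$ and $0$ near $t+1$. Tildes mark the objects built from $\tilde u:=\theta u$. Since $u$ is a solution,
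\begin{equation*}
\tilde E=\eps\big(b_{2n+1}[\theta u]-\theta\,b_{2n+1}[u]\big).
\end{equation*}
The derivative $u^{(2n)}$ cancels by \eqref{top}. So $\tilde E$ is $C^1$ on $[t,t+1]$, and it vanishes near both ends.

Let $Y(s,z)$ solve $\partial_sY=\tilde\bB Y$ with $Y(t+1,z)=I$, and put $\mathbf C:=Y^{-1}(\tilde\bA Y-\partial_zY)$. By \eqref{zc}, $\partial_s\mathbf C=Y^{-1}\tilde{\mathbf E}Y$. Therefore
\begin{equation*}
\mathbf C(t)=\eps z^{2n}P+\mathrm{diag}(-t-1,X)-\mathbf R,\qquad\mathbf R:=\int_t^{t+1}Y^{-1}\tilde{\mathbf E}Y\,\d s.
\end{equation*}
From now on $z=\eta+\im\xi$ with $0<\eta\leq1$ and $\xi$ large and positive. We claim that
\begin{equation}\label{Yexp}
Y=\big(I+Y_1z^{-1}+O(z^{-2})\big)\e^{z(t+1-s)P},
\end{equation}
where $Y_1$ is $C^1$ with off-diagonal blocks $(Y_1)_{12}=-\tilde u^\top$ and $(Y_1)_{21}=\tilde u$. Indeed, choose the diagonal part of $Y_1$, vanishing at $t+1$, and an off-diagonal $Y_2$ such that $[P,Y_1]=\tilde Q$ and $[P,Y_2]=\tilde QY_1-Y_1'$. As $\tilde u\in C^2$, the function $(I+Y_1z^{-1}+Y_2z^{-2})\e^{z(t+1-s)P}$ solves the equation for $Y$ up to $O(z^{-2})$, and Gronwall's inequality gives \eqref{Yexp}.

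The diagonal part of $[\tilde{\mathbf E},Y_1]$ is $\mathrm{diag}(0,\tilde u\tilde E^\top-\tilde E\tilde u^\top)$. Hence
\begin{equation*}
\mathbf R_{11}=O(z^{-2}),\qquad\mathbf R_{22}=\Lambda z^{-1}+O(z^{-2}),
\end{equation*}
with $\Lambda$ real, antisymmetric and independent of $z$. In the off-diagonal blocks we integrate by parts once. Their norms are at most $|z|^{-1}\|\int\e^{\pm z(t+1-s)}\tilde E'\d s\|+O(z^{-2})$. By Plancherel's theorem this is at most $f_\eta(\xi)/\xi$, where $f_\eta\geq1/\xi$ is bounded in $L^2(1,\infty)$ uniformly in $\eta$.

Let $\nu$ be the ratio of the components of $Y(t,z)^{-1}(1,m)^\top$. By \eqref{Yexp}, $\nu=\e^zm+O(z^{-1})$, so $\nu$ is bounded. It satisfies \eqref{zric} with $\mathbf C(t)$ in place of $\bA$. Since $\partial_\xi=\im\partial_z$ and $-\eps z^{2n}=(\xi-\im\eta)^{2n}$, this reads
\begin{equation*}
\partial_\xi\nu=\Big(\im(X+t+1)-\frac\Lambda\xi+\im(\xi-\im\eta)^{2n}\Big)\nu+O\Big(\frac{f_\eta(\xi)}\xi\Big).
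\end{equation*}
The first two operators in the bracket are skew-adjoint, and $\Re\big(\im(\xi-\im\eta)^{2n}\big)\geq\eta$ for large $\xi$. Hence $\partial_\xi\|\nu\|\geq\eta\|\nu\|-Cf_\eta/\xi$. As $\nu$ is bounded, this forces
\begin{equation*}
\|\nu(\eta+\im\xi)\|\leq C\int_\xi^\infty\frac{f_\eta(\xi')}{\xi'}\,\d\xi'.
\end{equation*}
The Cauchy-Schwarz inequality gives the first bound in \eqref{decay}, and Hardy's inequality gives the second. Negative $\xi$ follow by conjugation, and bounded $\xi$ from $\|m\|\leq1$. The constants depend only on the $C^{2n}$ norm of $u$ on $[t,t+1]$.
\end{proof}

For real $\tau$ let $G(\tau,z)$ solve $\partial_\tau G=\im\bA(z+\im\tau)G$ with $G(0,z)=I$. It is bounded, invertible and entire in $z$, see Appendix \ref{app}. For imaginary $z$, \eqref{zc} gives $\bA^*=J\bA J$, and so
\begin{equation}\label{Junit}
G^*JG=GJG^*=J.
\end{equation}
Proposition \ref{prop:zric} is equivalent to
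\begin{equation}\label{Gcol}
G(\tau,z)\begin{bmatrix}1\\m(z)\end{bmatrix}=\gamma(\tau,z)\begin{bmatrix}1\\m(z+\im\tau)\end{bmatrix},\qquad\gamma:=\exp\Big(\im\int_0^\tau(\bA_{11}+\bA_{12}m)(z+\im\tau')\,\d\tau'\Big).
\end{equation}

\begin{cor}\label{cor:bdry}
The function $m(t,\cdot)$ is continuous on $\Re z\geq0$, belongs to $\mathsf H^2_+$, and $\sup_\xi\|m(t,\im\xi)\|<1$.
\end{cor}
\begin{proof}
By Fatou's theorem, $m(\eta+\im\xi_0)$ converges to some $m_0$ as $\eta\downarrow0$, for some $\xi_0$. By \eqref{Junit} and $\|m_0\|\leq1$, the first component of $G(\tau,\im\xi_0)(1,m_0)^\top$ never vanishes. So \eqref{Gcol} extends $m$ continuously to the imaginary axis. There $|\gamma|^2(1-\|m(z+\im\tau)\|^2)=1-\|m(z)\|^2$, so $1-\|m\|^2$ vanishes everywhere or nowhere on the axis. The remaining claims follow from \eqref{decay}.
\end{proof}

\section{The reflection coefficient - proof of Theorem \ref{thm2}, part 2}\label{s6}

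On the imaginary axis we have $m^*=m^{\flat\top}$. We begin with a spectral factorization, following the method of \cite{WM}.

\begin{lem}\label{lem:fact}
There are a scalar function $a(t,z)$ and an operator function $W(t,z)$ on $\cH$ with the following properties. They and their inverses are bounded and holomorphic in $\Re z>0$, tend to the identity in sectors, and commute with complex conjugation as $m$ does. Moreover $a^{\pm1}-1\in\mathsf H^2_+$,
\begin{equation}\label{tWa}
a'=-\langle u,m\rangle a,\qquad W'=-Wmu^\top,
\end{equation}
and, almost everywhere on the imaginary axis,
\begin{equation}\label{fact}
|a|^2(1-\|m\|^2)=1,\qquad W(I-mm^*)W^*=I.
\end{equation}
\end{lem}
\begin{proof}
First let $t=0$. By Corollary \ref{cor:bdry}, $F\mapsto\mathcal P_+[(I+F)mm^*]$ is a contraction of the space $\mathsf H^2_+$ of Hilbert-Schmidt valued functions. Let $F$ be its fixed point, which inherits the conjugation symmetry of $m$, and put $W:=I+F$. Then $W(I-mm^*)=I+F_-$ with $F_-\in\mathsf H^2_-$. The function
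\begin{equation*}
W(I-mm^*)W^*-I=F_-+F^*+F_-F^*
\end{equation*}
is self-adjoint and has its inverse Laplace transform supported in $y\leq0$. As it lies in $L^1+L^2$, it vanishes. This proves the second identity in \eqref{fact}, and hence that $W$ is bounded. Since $W-I$ is compact, the bounded right inverse $(I-mm^*)W^*=I+F_-^*\in I+\mathsf H^2_+$ is a two-sided inverse. The construction of $a$ is the same, with $\|m\|^2$ in place of $mm^*$.

For other $t$, define $a$ and $W$ by \eqref{tWa}. The analytic properties persist by \eqref{sector} and the local uniformity in \eqref{decay}. The first identity in \eqref{fact} persists by \eqref{ball}. For the second, $\chi:=W[-m,I]$ satisfies $\chi'=-\chi\bB$ by \eqref{rowcol}, and $\bB J+J\bB^*=0$ on the axis. So $\chi J\chi^*=-W(I-mm^*)W^*$ is constant in $t$.
\end{proof}

\begin{prop}\label{prop:zWa}
With $p:=Wm$, we have for $\Re z>0$ and almost everywhere on the imaginary axis
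\begin{equation}\label{zWa}
\partial_zp=(X-\bA_{11})p+W\bA_{21},\qquad\partial_za=\big(\bA_{11}+\bA_{12}m-\eps z^{2n}+t\big)a.
\end{equation}
\end{prop}
\begin{proof}
Fix $t$ and $\tau$. Let $S(\tau,z)$ be the propagator of $\partial_\tau S=\im(\bA_{22}-m\bA_{12})(z+\im\tau)S$ on $\cH$. By \eqref{zric},
\begin{equation*}
[-m(z+\im\tau),I]\,G(\tau,z)=S(\tau,z)\,[-m(z),I],
\end{equation*}
since both sides solve the same equation in $\tau$. Therefore
\begin{equation}\label{U}
\chi(z+\im\tau)G(\tau,z)=U(z)\chi(z),\qquad U(z):=W(z+\im\tau)S(\tau,z)W(z)^{-1}.
\end{equation}
On the axis $\chi J\chi^*=-I$, so \eqref{Junit} shows that $U$ is unitary there. Hence $S^{\pm1}$ are bounded on the axis.

The functions $S^{\pm1}$ are holomorphic in $\Re z>0$, norm continuous up to the axis, and bounded by $\exp(C(1+|z|)^{2n})$. The formal identity $[-\fm,I]\Pi=0$ and \eqref{sector} give $\bA_{22}-m\bA_{12}=X+O(z^{-1})$ in sectors, so $S\to\e^{\im\tau X}$ there. Apply the Phragm\'en-Lindel\"of theorem in two sectors of opening less than $\pi/2n$ adjacent to the axis. It shows that $S^{\pm1}$, and hence $U^{\pm1}$, are bounded on the whole half-plane. Since $U^*=U^{-1}$ on the axis, $U$ is constant. Letting $z\to+\infty$ gives $U=\e^{\im\tau X}$.

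Now apply \eqref{U} to $(1,0)^\top$ and differentiate at $\tau=0$. This gives the first equation in \eqref{zWa}.

For the second, let $\gamma_0$ be defined like $\gamma$ in \eqref{Gcol}, with $-\eps z^{2n}+t$ added to the integrand. On the axis $|\gamma_0|=|\gamma|$, so $a(z+\im\tau)^{-1}\gamma_0(\tau,z)a(z)$ is unimodular there by \eqref{Junit} and \eqref{fact}. The integrand is $O(z^{-1})$ in sectors, because $\Pi(1,\fm)^\top=(1,\fm)^\top$. The same argument shows that this function equals $1$, and we differentiate at $\tau=0$.

Both equations pass to the axis by bounded convergence, after integration along vertical segments.
\end{proof}

On the imaginary axis define the reflection coefficient $r:=p/a^\flat$. By \eqref{fact}, $W^*W=(I-mm^*)^{-1}$, and so
\begin{equation}\label{norms}
\|p\|^2=|a|^2-1,\qquad\|r\|=\|m\|<1.
\end{equation}
Thus $r(t,\cdot)$ is the Laplace transform of a real function $\varrho_t\in L^2(\R;\cH)$.

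\begin{prop}\label{prop:c}
There is a real $c\in\cH$ with $\|c\|\leq1$, satisfying \eqref{M0}, such that $\varrho_t(y|x)=c(x)A(t+y+x)$ for all $t$ and $y>0$.
\end{prop}
\begin{proof}
Put $\Omega:=W(I-mm^*)/a^\flat=(W^*)^{-1}/a^\flat$. It extends to a bounded holomorphic function on $\Re z<0$. By \eqref{ric} and \eqref{tWa}, $p'=zp-Wu$. By \eqref{zc}, $\bA_{11}^\flat=\bA_{11}$ and $\bA_{12}^\flat=-\bA_{21}^\top$. Using these facts, \eqref{tWa} and \eqref{zWa}, we compute
\begin{equation}\label{req}
r'=zr-\Omega u,\qquad\partial_zr=\big(t+X-\eps z^{2n}\big)r+\Omega\bA_{21}.
\end{equation}
Here $\bA_{21}$ is a polynomial in $z$. So the inverse Laplace transforms of $\Omega u$ and $\Omega\bA_{21}$ are supported in $y\leq0$.

Integrating the first equation for $\e^{-zt}r$, we see that $\varrho_{t_1}(y-t_1)=\varrho_{t_2}(y-t_2)$ for $y>\max(t_1,t_2)$. Hence there is a real $\phi:\R\to\cH$ with $\varrho_t(y)=\phi(t+y)$ for $y>0$. The second equation shows that $\eps\phi^{(2n)}(y)=(y+X)\phi(y)$ on $\R$, in the sense of distributions.

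The functions $\e^{-zt}r(t,z)$ are bounded by $1$ on the axis, and their inverse transforms equal $\phi$ on $(t,\infty)$. Let $r_\infty$ be a weak-star limit point as $t\to-\infty$. Then $\|r_\infty\|\leq1$ and $r_\infty$ is the transform of $\phi$. The equation for $\phi$ becomes $\partial_zr_\infty=(X-\eps z^{2n})r_\infty$, so
\begin{equation*}
r_\infty(\im\xi)=\exp\Big(\im\Big[\frac{\xi^{2n+1}}{2n+1}+\xi X\Big]\Big)c,\qquad\|c\|\leq1.
\end{equation*}
Inverting the transform gives $\phi(y|x)=c(x)A(y+x)$. Since $\phi$ is real and $\phi_t\in L^2$, the amplitude $c$ is real, and it satisfies \eqref{M0} by Lemma \ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $c$ be as in Proposition \ref{prop:c}. Then $0\leq w\leq1$, so $I-K_t$ is invertible for all $t$ and $u_c$ is defined. Write $a=1+\hat\kappa$ and $p=\hat q$, with $\kappa$ and $q$ square integrable on $\R_+$. By the definition of $r$ and \eqref{norms},
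\begin{equation*}
p=ra^\flat,\qquad\langle r,p^\flat\rangle=a-1/a^\flat.
\end{equation*}
Taking inverse transforms on $y>0$ gives the Marchenko equations
\begin{equation*}
q=\phi_t+\Gamma_t\kappa,\qquad\kappa=\Gamma_t^\top q.
\end{equation*}
Hence $\kappa=K_t(\cdot,0)+K_t\kappa$, that is, $\kappa=\kappa_t$. The first equation shows that $q$ is bounded and continuous, with $q(0)=u_c(t)$ by \eqref{uphi}. On the other hand, $q(0)=\lim_{z\to+\infty}zWm=u(t)$ by \eqref{sector}. Thus $u=u_c$.

It remains to prove \eqref{M}. Fix $\delta<(2n\pi)^{-1/2}$. By Lemma \ref{lem:V} there is $t_1$ with $|V_t-A|\leq\delta g$ for $t\geq t_1$. By \eqref{Aas},
\begin{equation*}
\liminf_{x\to-\infty}|x|^\alpha\Big(\int_{t_1}^{t_1+1}V_t(t+x)^2\,\d t\Big)^{1/2}\geq(2n\pi)^{-1/2}-\delta>0.
\end{equation*}
Since $\int_{t_1}^{t_1+1}\|Xu\|^2\d t<\infty$, it follows that $\int_{x<0}|x|^{2-2\alpha}c^2\,\d\sigma<\infty$. As $2-2\alpha=1+\frac1{2n}$, this is \eqref{M}.
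\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
In Corollary \ref{cor1}, the values of $1-w$ lie on the segment from $1$ to $1-\lambda$. So (1) follows from Theorem \ref{thm1} with $\vartheta=-\frac12\arg(1-\lambda)$, or $\vartheta=0$ if $\lambda=1$. Part (2) follows from Theorem \ref{thm2}, because \eqref{BC} determines $c$. If $\lambda>1$ and $D$ had no real zero, Theorem \ref{thm1} would give a real global solution, contrary to (2). This proves (3). Corollary \ref{cor2} is the case $\cH=\C$, $X=0$ of Theorem \ref{thm2}.
\end{proof}

\section{Complex solutions - proof of Theorem \ref{thm3}}\label{s7}

For each root $\mu$ of $\mu^{2n}=\eps$, the equation $y^{(2n)}=\eps xy$ has a solution asymptotic to $x^{-\alpha}\exp(\frac{2n}{2n+1}\mu x^{1+1/2n})$ as $x\to+\infty$, by the classical theory of irregular singular points \cite{Wa}. Take $\mu=\im\e^{3\pi\im/2n}$. For $n\geq3$ we have $\sin\frac{3\pi}{2n}>\sin\frac\pi{2n}$. So the real part $B\not\equiv0$ of this solution is $o(\mathcal E)$, and its derivatives decay rapidly.

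Choose a bounded interval $\mathcal I$ with $\sigma(\mathcal I)>0$, and put
\begin{equation*}
\phi^\zeta(t|x):=\lambda^{1/2}A(t+x)+\zeta\,\chi_{\mathcal I}(x)B(t+x),\qquad\zeta\in\C.
\end{equation*}
By \eqref{Abd} and the finiteness of all moments, $\phi^\zeta$ has the smoothness and decay required in Proposition \ref{prop:smooth}. Its determinant $D(t,\zeta)$ is smooth, and entire in $\zeta$. By Corollary \ref{cor1}, $D(t,0)\neq0$ for all $t$.

Every zero of $D$ therefore lies in a set $\{\partial_\zeta^{k-1}D=0\neq\partial_\zeta^kD\}$ for some $k\geq1$. By the implicit function theorem, each such set is a countable union of $C^1$ graphs $\zeta=\zeta(t)$. Hence, for Lebesgue almost every $\zeta\in\C$, the function $D(\cdot,\zeta)$ has no real zero. If $\lambda\leq0$ and $\zeta\in\im\R$, then $\phi^\zeta$ is purely imaginary and $K_t\leq0$, so there is no zero for any such $\zeta$.

For all these $\zeta$, Proposition \ref{prop:smooth} gives a smooth solution $u^\zeta$ on $\R$, and different $\zeta$ give different solutions. In the last case $u^\zeta$ is purely imaginary. Finally, by \eqref{uphi},
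\begin{equation*}
|u^\zeta(t|x)-\phi^\zeta(t|x)|\leq\|\kappa_t\|_2\,\|\phi^\zeta(\cdot|x)\|_{L^2(t,\infty)}=o(\mathcal E(t+x)),
\end{equation*}
and $B=o(\mathcal E)$. So every $u^\zeta$ satisfies \eqref{BC} with $c\equiv\lambda^{1/2}$. \qed

\appendix
\section{Notation and standard tools}\label{app}

We write $\cH_{\pm1}:=L^2(\rho^{\pm2}\d\sigma)$, so that $\cH_1$ is the domain of $X$. Transposes refer to the bilinear form, and a star denotes the Hilbert space adjoint. Equations that contain $X$ are read in $\cH_{-1}$. If $N(\tau)$ is bounded and norm continuous, the propagator of $\partial_\tau v=\im(X+N(\tau))v$ is defined by the Dyson series around the unitary group $\e^{\im\tau X}$. It and its inverse have norm at most $\exp|\int_0^\tau\|N\||$, and they depend continuously, or holomorphically, on parameters when $N$ does.

The Laplace transform is $\hat f(z):=\int\e^{-zy}f(y)\,\d y$. On the imaginary axis it is the Fourier transform, which we also apply to tempered distributions. The Hardy space $\mathsf H^2_\pm$ is the image of $L^2(\R_\pm)$, with values in a Hilbert space, and $\mathcal P_+$ is the orthogonal projection onto $\mathsf H^2_+$. A bounded holomorphic function on $\Re z<0$ is the transform of a distribution supported in $y\leq0$.

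We use two forms of the Phragm\'en-Lindel\"of theorem. First, let $F$ be holomorphic on $\Re z>\eta_0$ with values in a Banach space, and let $L>0$. If $\|F\|\leq C$ and $\e^{Lz}F$ is bounded, then
\begin{equation}\label{PL}
\|F(z)\|\leq C\e^{-L(\Re z-\eta_0)}.
\end{equation}
Second, let $F$ be holomorphic in a sector of opening less than $\pi/k$ and continuous on its closure, with $\|F(z)\|\leq\exp(C(1+|z|)^k)$. If $F$ is bounded on the two edges, then it is bounded in the sector.

\begin{thebibliography}{99}
\bibitem{ACQ} G. Amir, I. Corwin, J. Quastel, \emph{Probability distribution of the free energy of the continuum directed random polymer in $1+1$ dimensions}, Comm. Pure Appl. Math. 64 (2011), 466--537.
\bibitem{BBDI} J. Baik, R. Buckingham, J. DiFranco, A. Its, \emph{Total integrals of global solutions to Painlev\'e II}, arXiv:0810.2586.
\bibitem{Be} C. Bennewitz, \emph{A proof of the local Borg-Marchenko theorem}, Comm. Math. Phys. 218 (2001), 131--132.
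\bibitem{Bo} T. Bothner, \emph{A Riemann-Hilbert approach to Fredholm determinants of Hankel composition operators: scalar-valued kernels}, arXiv:2205.15007.
\bibitem{BCJT} T. Bothner, M. Cafasso, A. Jaconelli, S. Tarricone, \emph{Integro-differential integrable equations for random matrices and directed polymers}, arXiv:2612.07346.
\bibitem{BCT} T. Bothner, M. Cafasso, S. Tarricone, \emph{Momenta spacing distributions in anharmonic oscillators and the higher order finite temperature Airy kernel}, arXiv:2101.03557.
\bibitem{CCG} M. Cafasso, T. Claeys, M. Girotti, \emph{Fredholm determinant solutions of the Painlev\'e II hierarchy and gap probabilities of determinantal point processes}, arXiv:1902.05595.
\bibitem{CCR} M. Cafasso, T. Claeys, G. Ruzza, \emph{Airy kernel determinant solutions to the KdV equation and integro-differential Painlev\'e equations}, arXiv:2010.07723.
\bibitem{CT} M. Cafasso, S. Tarricone, \emph{The Riemann-Hilbert approach to the generating function of the higher order Airy point processes}, arXiv:2111.09200.
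\bibitem{CGRT} T. Claeys, G. Glesner, G. Ruzza, S. Tarricone, \emph{J\'anossy densities and Darboux transformations for the Stark and cylindrical KdV equations}, arXiv:2303.09848.
\bibitem{De} S. Denisov, \emph{Continuous analogs of polynomials orthogonal on the unit circle and Krein systems}, Int. Math. Res. Surv. (2006), Art. ID 54517.
\bibitem{FN} H. Flaschka, A. Newell, \emph{Monodromy and spectrum preserving deformations. I}, Comm. Math. Phys. 76 (1980), 65--116.
\bibitem{FIKN} A. Fokas, A. Its, A. Kapaev, V. Novokshenov, \emph{Painlev\'e transcendents: the Riemann-Hilbert approach}, Amer. Math. Soc., 2006.
\bibitem{HM} S. Hastings, J. McLeod, \emph{A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg-de Vries equation}, Arch. Rational Mech. Anal. 73 (1980), 31--51.
\bibitem{Kr} A. Krajenbrink, \emph{From Painlev\'e to Zakharov-Shabat and beyond: Fredholm determinants and integro-differential hierarchies}, arXiv:2008.01509.
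\bibitem{DMS} P. Le Doussal, S. Majumdar, G. Schehr, \emph{Multicritical edge statistics for the momenta of fermions in nonharmonic traps}, Phys. Rev. Lett. 121 (2018), 030603.
\bibitem{Si} B. Simon, \emph{A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. of Math. 150 (1999), 1029--1057.
\bibitem{SW} J. Sylvester, D. Winebrenner, \emph{Linear and nonlinear inverse scattering}, SIAM J. Appl. Math. 59 (1998), 669--699.
\bibitem{TW} C. Tracy, H. Widom, \emph{Level-spacing distributions and the Airy kernel}, Comm. Math. Phys. 159 (1994), 151--174.
\bibitem{Wa} W. Wasow, \emph{Asymptotic expansions for ordinary differential equations}, Interscience, 1965.
\bibitem{WM} N. Wiener, P. Masani, \emph{The prediction theory of multivariate stochastic processes, II}, Acta Math. 99 (1958), 93--137.
\end{thebibliography}
\end{document}
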